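# When are perfect matchings counted by perfect powers?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu showed that a periodically weighted Aztec diamond has a "perfect power" matching formula whenever its weights recur under domino shuffling. We prove the converse for positive algebraic weights of any period. When the weights do not recur, the part of the partition function prime to any fixed finite set of primes grows exponentially in $n^2$, at a rate given by a Néron–Tate height. When zero weights are allowed, we show that a perfect power formula exists exactly when only finitely many primes occur, and we give a geometric criterion for this. Finally, we extend Ciucu's Aztec dungeon theorem to all eighteen tile weights and determine all the positive algebraic weights that give perfect powers.

## 1. Introduction

### 1.1 Setting

The Aztec diamond graph $AD_n$ is a union of four-cycles, the *cells* $(i,j)$ with $0\le i,j<n$. The cell $(i,j)$ has top and bottom vertices $W(i,j),W(i+1,j)$ and left and right vertices $B(i,j),B(i,j+1)$. The weights of its NW, NE, SW and SE edges form a block
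$$\begin{pmatrix}a_{ij}&b_{ij}\\ c_{ij}&d_{ij}\end{pmatrix},\qquad \Delta_{ij}=a_{ij}d_{ij}+b_{ij}c_{ij}.$$
We assume period $k$ in $i$ and $j$, so the blocks form a $2k\times2k$ *period matrix* $A$. A rectangular period can be repeated until it is square. Let $Z_n=Z_n(A)$ be the weighted number of perfect matchings of $AD_n$.

Ciucu's operator $\mathbf d$ replaces each block by $\Delta^{-1}\begin{pmatrix}d&c\\ b&a\end{pmatrix}$ and then shifts the array one step up and one step left. The Reduction Theorem of Propp [P], which is the Aztec case of Ciucu's General Complementation Theorem [C], says that
$$Z_n(A)=Z_{n-1}(\mathbf dA)\prod_{0\le i,j<n}\Delta_{ij}.\tag{1}$$

Unless stated otherwise, the entries of $A$ are nonnegative elements of a number field $F\subset\mathbb R$. We use the following terms.

- The sequence $Z_n$ **has a product formula** if there is $M\ge1$ such that, for each $r$, we have $Z_{r+Mt}=\gamma_0\gamma_1^{t}\gamma_2^{\binom t2}$ for all large $t$. The $\gamma_i\in F$ depend on $r$, and $\gamma_0=0$ is allowed.
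- $S$ always denotes a finite set of rational primes. For $x\in F^*$, we write $\ell_S(x)$ for the logarithm of the prime-to-$S$ part of $|N_{F/\mathbb Q}x|$, divided by $[F:\mathbb Q]$.
- Two positive weightings of the infinite grid are **gauge equivalent** if they differ by positive factors attached to the vertices. Equivalently, they have the same *face weights* (alternating products around faces). This includes the row and column scalings of [C, §9].

The Kasteleyn operator is
$$KB(i,j)=a_{ij}W(i,j)+c_{ij}W(i+1,j)+b_{i,j-1}W(i,j-1)-d_{i,j-1}W(i+1,j-1).$$
Put $B(i+kp,j+kq)=z^pw^{-q}B(i,j)$, and likewise for $W$. Then $K$ becomes a $k^2\times k^2$ polynomial matrix $K(z,w)$. Let $P=\det K(z,w)$.

If $P\neq0$, the *spectral curve* $C\subset\mathbb P^1\times\mathbb P^1$ is the zero scheme of $P$, viewed as a section of $\mathcal O(k,k)$. It may be reducible or nonreduced. Put
$$\xi=\mathcal O_C(1,-1).$$

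### 1.2 Previous results

Ciucu [C] used (1) to obtain a product formula whenever an iterate of $\mathbf d$ returns to $A$ up to scaling. He proved in this way that Aztec dungeons have $13^m$ or $2\cdot13^m$ tilings, with two weighted versions [C, Theorems 3.1 and 3.8]. He observed that general tile weights seem to give no product formula [C, Remark 3.7], and asked which 0–1 period matrices give one [C, §9].

Further families of perfect powers were found by Ciucu and Lai [CL] and by Lai [L1, L2]. Lai and Musiker [LM] interpreted dungeons through cluster algebras.

Shuffling is now known to be an integrable system that linearizes on a Jacobian [GK, Fo, BB]. For a two-parameter family with $k=2$, Borodin and Duits [BD] related periodicity to torsion points of an elliptic curve; see also [KRR]. The most general formula is that of Boutillier and de Tilière [BT, Theorem 16], who express $Z_n$ for positive weights through theta functions. From it one can read off that torsion gives a product formula, and that a Somos-type recurrence exists in genus one.

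These results give sufficient conditions for perfect powers. To my knowledge, no converse has been proved.

### 1.3 New results

The first theorem allows zero weights and vanishing cell factors. It therefore covers all 0–1 matrices, even those on which $\mathbf d$ is undefined.

**Theorem A.** *For every $A$ there is $M\geq1$ such that each sequence $u_t=Z_{r+Mt}$, $0\le r<M$, has one of three types.*

- *(a) $u_t=0$ for all large $t$.*
- *(b) $u_t=\gamma_0\gamma_1^t\gamma_2^{\binom t2}$ for all $t\ge0$, with $\gamma_i\in F^*$.*
- *(c) $u_t\neq0$ for all large $t$, and for every $S$ the set of $t$ for which $u_t$ is an $S$-unit has density zero.*

*In particular, $Z_n$ has a product formula if and only if its nonzero terms involve only finitely many primes.*

*If $\xi$ has finite order in $\operatorname{Pic}(C)$, type (c) does not occur. If type (b) occurs, then $\xi$ has finite order on the normalization of every irreducible component of $C$.*

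Section 4 gives an exact criterion for the type in terms of a theta divisor. For positive weights the conclusion is sharper.

**Theorem B.** *Let $A$ have positive entries. There are $\kappa\geq0$ and $S_0$ such that*
$$\ell_S(Z_n)=(\kappa+o(1))\,n^2\qquad\text{for every }S\supset S_0.$$
*The following are equivalent.*

1. *$\mathbf d^mA$ is gauge equivalent to $A$ for some $m\ge1$.*
2. *$Z_n$ has a product formula.*
3. *For some $S$, infinitely many $Z_n$ are $S$-units.*
4. *$\kappa=0$.*
5. *$\xi$ has finite order on the normalization of $C$.*

So for positive integer weights, either Ciucu's method gives a product formula, or the largest prime factor of $Z_n$ tends to infinity.

Now let $k=2$. Write $P=\sum p_{ij}z^iw^j$ and $\mathbf p=(p_{ij})_{0\le i,j\le2}$, and set
$$\Omega=\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix},\qquad \psi=\det\mathbf p,$$
$$Q(x)=\det(xI+\mathbf p\,\Omega\,\mathbf p^{\mathsf T}\Omega)=x^3+e_1x^2+e_2x+16\psi^2,\qquad \beta=\frac{e_2^2-64e_1\psi^2}{256}.$$
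Call $A$ a *dungeon matrix* if $d_{00}=a_{11}=0$ and its other fourteen entries are positive. These matrices describe Aztec dungeons with arbitrary translation-invariant positive tile weights (Section 7).

**Theorem C.** *Let $k=2$, $r\in\{0,1\}$ and $u_N=Z_{2N+r}$.*

1. *Identically in the sixteen entries of $A$,*
$$u_{N+2}u_{N-2}=\psi^2u_{N+1}u_{N-1}+\beta u_N^2\qquad(N\ge2).\tag{2}$$
2. *Let $A$ be positive or a dungeon matrix. Then $u_N$ has a product formula if and only if $Q$ has a multiple root or $\Pi=(0,4\psi)$ is a torsion point of the elliptic curve $y^2=Q(x)$. Otherwise $\ell_S(u_N)/N^2$ has a positive limit for every sufficiently large $S$.*

For rational weights, Mazur's theorem [M] bounds a finite order of $\Pi$ by 12, so this is a finite test. Both of Ciucu's dungeon families lie in a codimension-two part of the hypersurface $\beta=0$.

## 2. Quoted results

We use standard facts about Picard schemes of curves [BLR, Chapters 8–9], and about heights and Siegel's theorem [HS]. We also use the following.

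**(T1)** (Faltings [Fa, Theorem 2].) Let $J$ be an abelian variety over a number field $F$, let $h\geq0$ be an ample height, and let $\lambda_v$ be a local height for an effective divisor $\Theta$ at a place $v$. For every $\varepsilon>0$, we have $\lambda_v\le\varepsilon h+O(1)$ on $J(F)\setminus\Theta$.

**(T2)** (Laurent [La].) An irreducible subvariety of $\mathbb G_m^s$ that contains a dense set of points of a finitely generated group is a translate of a subtorus. In particular, $x+y=1$ has finitely many solutions in $S$-units of $F$.

**(T3)** (Cutkosky–Srinivas [CS, Theorem 7].) If $\zeta$ generates a Zariski dense subgroup of a connected commutative algebraic group in characteristic zero, then every infinite set of powers of $\zeta$ is Zariski dense.

**(T4)** Let $G$ be a connected commutative algebraic group over an algebraically closed field of characteristic zero, with affine part $G_{\rm aff}$ and abelian quotient $G_{\rm ab}$. Every invertible regular function on $G$ is a constant times a character [R]. There is an exact sequence [FI]
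$$\operatorname{Hom}(G_{\rm aff},\mathbb G_m)\to\operatorname{Pic}G_{\rm ab}\to\operatorname{Pic}G\to0.$$
In particular, the theorem of the square holds on $G$.

**(T5)** ([KOS], [KO, Theorem 1]; see [KLRR, §4] for the statement on nodes.) For a periodic planar bipartite graph with positive weights and two-dimensional Newton polygon, $P=0$ is a simple Harnack curve in $(\mathbb C^*)^2$. It is reduced and irreducible, and it meets each torus $\{|z|=\rho,\ |w|=\rho'\}$ in at most two points. Its singular points are ordinary nodes, and $K(z,w)$ has corank two at each of them.

## 3. The partition function as a determinant of cohomology

Write $\langle n\rangle=\lceil n/k\rceil$. For $n\ge0$ define vector bundles on $\mathbb P^1\times\mathbb P^1$ by
$$\mathcal E_n=\bigoplus_{0\le i,j<k}\mathcal O\big(\langle n-i\rangle-1,\,-\langle n+1-j\rangle-1\big),$$
$$\mathcal F_n=\bigoplus_{0\le i,j<k}\mathcal O\big(\langle n+1-i\rangle-1,\,-\langle n-j\rangle-1\big).$$

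**Lemma 1.** *Over any ring containing the weights, $K(z,w)$ defines a map $\mathcal E_n\to\mathcal F_n$ with determinant $P\in H^0(\mathcal O(k,k))$. Both bundles have cohomology only in degree one. In monomial bases, the induced map on $H^1$ has determinant $\pm Z_n$, with a sign independent of the weights.*

*Proof.* An entry from $B(i,j)$ to $W(i',j')$ is allowed $z$-degree $\langle n+1-i'\rangle-\langle n-i\rangle$. This number is nonnegative for $i'\in\{i,i+1\}$. It equals 1 for $(i,i')=(k-1,0)$, the only case in which $z$ occurs. The check for $w$ is the same. Since $\sum_{i=0}^{k-1}\langle n-i\rangle=n$, the determinant has bidegree $(k,k)$.

For $s,t\ge0$, the bundle $\mathcal O(s-1,-t-1)$ has only $H^1$, with basis
$$z^pw^{-1-q}\qquad(0\le p<s,\ 0\le q<t).$$
A polynomial acts by multiplication, followed by deletion of the monomials outside the range of the target.

Identify this basis vector in the summand $(i,j)$ of $\mathcal E_n$ with $B(i+kp,j+kq)$, and similarly for $\mathcal F_n$ and $W$. We obtain exactly the vertices of $AD_n$, and the map on $H^1$ is the restriction of $K$ to $AD_n$. Every face has exactly one negative edge, so Kasteleyn's theorem applies. ∎

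If $P=0$, then $K(z,w)$ kills a nonzero polynomial vector. After multiplication by a negative power of $w$, this vector lies in $H^1(\mathcal E_n)$ for all large $n$. Hence $Z_n=0$ for large $n$.

Assume $P\ne0$, and define a sheaf with support $C$ by
$$0\to\mathcal E_n\to\mathcal F_n\to\mathcal L_n\to0.$$
The groups $H^0(\mathcal L_n)$ and $H^1(\mathcal L_n)$ are the kernel and cokernel of the Kasteleyn matrix of $AD_n$. Thus $\chi(\mathcal L_n)=0$. By construction,
$$\mathcal L_{n+k}=\mathcal L_n\otimes\xi.\tag{3}$$

The total degree of $\xi$ is zero. If its degree is nonzero on some component of $C$, it is therefore negative on some reduced component $C_1$. Then $\chi(\mathcal L_r|_{C_1}\otimes\xi^N)<0$ for large $N$. As $H^1$ is right exact on a curve, $H^1(\mathcal L_r\otimes\xi^N)\neq0$. Again $Z_n=0$ for large $n$.

Theorem A holds in these two cases. **From now on, $P\neq0$ and $\xi$ has degree zero on every component.** Equivalently, $\xi\in\operatorname{Pic}^0(C)$. We pass to finite extensions of $F$ when needed. This affects neither $\ell_S$ nor the property of being an $S$-unit.

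Fix $r$. Let $\nu:C'\to C$ be the identity, or the normalization if $C$ is integral, and suppose $\mathcal L_r=\nu_*\mathcal M$. Let $J=\operatorname{Pic}^0(C')$. Let $\mathcal P$ be the Poincaré bundle on $C'\times J$, rigidified at a rational point, and let $\pi$ be the projection to $J$. We also write $\xi$ for $\nu^*\xi$.

Define $\Theta\subset J$ by the zeroth Fitting ideal of $R^1\pi_*(\mathcal M\otimes\mathcal P)$. The Euler characteristic is zero, so the cohomology of this family is locally computed by a square matrix. Hence $\Theta$ is locally principal. Its points are the $\eta$ for which $\mathcal M\otimes\eta$ has nonzero cohomology.

**Lemma 2.** *For some $S_0$, these data have models over the ring $R$ of $S_0$-integers such that, for every $N\geq0$, the section $\xi^N$ pulls the ideal of $\Theta$ back to $Z_{r+kN}R$.*

*Proof.* After inverting finitely many primes, we can spread out $\nu$, $\mathcal M$, the group $J$, the bundle $\mathcal P$ and the point $\xi$. We can also spread out the three isomorphisms
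$$\nu_*\mathcal M\cong\mathcal L_r,\qquad \mathcal P_\xi\cong\nu^*\mathcal O(1,-1),\qquad \mathrm{mult}^*\mathcal P\cong \mathrm{pr}_1^*\mathcal P\otimes \mathrm{pr}_2^*\mathcal P.$$
Then $\mathcal P_{\xi^N}\cong\nu^*\mathcal O(N,-N)$ over $R$ for all $N$ simultaneously.

The fibres of $\pi$ are curves, so $R^1\pi_*$ commutes with base change. So do Fitting ideals. By (3), the pulled-back ideal is the Fitting ideal of $H^1(\mathcal L_{r+kN})$ over $R$. By Lemma 1 it is generated by $Z_{r+kN}$. ∎

## 4. Proof of Theorem A

Take $C'=C$. Let $G$ be the identity component of the Zariski closure of the group generated by $\xi$, and let $m$ be the number of components of that closure. Then $\zeta=\xi^m$ generates a dense subgroup of $G$, and so does each nonzero power of $\zeta$.

Put $M=km$ and fix $0\le r<M$. Write $\mathcal E,\mathcal F,\mathcal L$ for $\mathcal E_r,\mathcal F_r,\mathcal L_r$, and put $D=\Theta\cap G$. We prove the following criterion.

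> The sequence $u_t=Z_{r+Mt}$ has type (a) if $D=G$, type (b) if $D=\emptyset$, and type (c) otherwise.

Since $u_t=0$ exactly when $\zeta^t\in D$, the first case is immediate.

### 4.1 A nonzero divisor $D$ gives type (c)

By (T3), $u_t\ne0$ for large $t$. The use of unit equations below is in the spirit of Bell, Chen and Hossain [BCH].

Suppose that $u_t$ is an $S$-unit for a set of $t$ of positive upper density. Let $g=\dim G$. Infinitely many intervals of some fixed length contain $g+3$ such indices. So there are integers $h_0<\dots<h_{g+2}$ and an infinite set $\mathcal T$ of $t\geq0$ for which all the $u_{t+h_i}$ are $S$-units.

Let $\tau$ denote pullback by translation by $\zeta$. The lattice
$$\Lambda=\Big\{e\in\mathbb Z^{g+3}:\ \sum e_i=\sum e_ih_i=0\Big\}$$
has rank $g+1$. By the theorem of the square, $D_e=\sum e_i\tau^{h_i}D$ is principal for each $e\in\Lambda$. Choose functions $f_1,\dots,f_{g+1}$ whose divisors are the $D_e$ for a basis of $\Lambda$.

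These functions are invertible on $G^\circ=G\setminus\bigcup_i\tau^{h_i}D$. After enlarging the field and $S$, they are invertible on the corresponding open subscheme of the model of $G$. For $t\in\mathcal T$, Lemma 2 shows that the section $\zeta^t$ lies in that subscheme. Hence every $f_j(\zeta^t)$ is an $S$-unit.

By (T3) the points $\zeta^t$, $t\in\mathcal T$, are dense in $G^\circ$. By (T2), the closure of the image of $(f_j):G^\circ\to\mathbb G_m^{g+1}$ is a translate of a subtorus. Its dimension is at most $g$. So a nontrivial monomial in the $f_j$ is constant, and $D_e=0$ for some $e\ne0$.

However, no prime divisor of $G$ has a finite $\tau$-orbit. Its stabilizer would be a closed subgroup containing a nonzero power of $\zeta$, and so would be all of $G$. The divisor group of $G$ is therefore a free $\mathbb Z[\tau^{\pm1}]$-module. This contradicts $(\sum e_i\tau^{h_i})D=0$.

### 4.2 $D=\emptyset$ gives type (b)

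Now $\mathcal L\otimes\eta$ has no cohomology for any $\eta\in G$, and all $u_t$ are positive. We work over $\mathbb C$.

**Lemma 3.** *There is an invertible regular function $f$ on $G$ such that $u_{t+2}u_t/u_{t+1}^2=\pm f(\zeta^t)$ for all $t\geq0$.*

*Proof.* No horizontal or vertical line is a component of $C$, because $\xi$ has degree $\pm1$ on such a line. Translations of $z$ and $w$ act unipotently on the cohomology groups in Lemma 1, so they preserve the determinants. We may thus assume that $(0,\infty)$ and $(\infty,0)$ are not on $C$.

The schemes $X=\{z^m=0\}$ and $Y=\{w^m=0\}$ then meet $C$ in finite subschemes of the affine plane. On that plane we use the standard trivializations of all the $\mathcal O(a,b)$. Since $P$ is coprime to $z$ and $w$, multiplication by either variable is injective on $\mathcal L$.

*Step 1: the function.* For $\eta\in G$, consider the restriction maps
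$$H^0\big((\mathcal L\otimes\eta)|_X\big)\xleftarrow{\ \rho_X\ }H^0\big(\mathcal L\otimes\eta\otimes\mathcal O(m,0)\big)\xrightarrow{\ \rho_Y\ }H^0\big((\mathcal L\otimes\eta)|_Y\big).$$
The underlying sheaf maps are surjective, with kernels $\mathcal L\otimes\eta$ and $\mathcal L\otimes\eta\otimes\zeta$. These have no cohomology, so $\rho_X$ and $\rho_Y$ are isomorphisms.

Put $\Phi(\eta)=\rho_Y\rho_X^{-1}$. Our trivialization of $\zeta$ gives $\Phi(\eta)$ and $\Phi(\eta\zeta)$ the same source and the same target. Carrying out the construction with $\mathcal P$ gives isomorphisms of vector bundles on $G$. Hence
$$f_0(\eta)=\det\big(\Phi(\eta)^{-1}\Phi(\eta\zeta)\big)$$
is an invertible regular function.

*Step 2: comparison of determinants.* Let $\mathsf C(a,b)$ be the two-term complex $H^1(\mathcal E(a,-b))\to H^1(\mathcal F(a,-b))$, with its monomial bases. For $N\geq0$ there are exact sequences of complexes, compatible with these bases:
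$$0\to\mathsf C(N,N)\xrightarrow{z^m}\mathsf C(N+m,N)\to\mathsf X_N\to0,$$
$$0\to\mathsf Y_N\to\mathsf C(N+m,N+m)\xrightarrow{w^m}\mathsf C(N+m,N)\to0.$$
The complex $\mathsf X_N$ is the map induced by $K$ on $H^1$ over $X$. It is surjective, with kernel $V_X=H^0(\mathcal L|_X)$. The complex $\mathsf Y_N$ is the map induced on $H^0$ over $Y$. It is injective, with cokernel $V_Y=H^0(\mathcal L|_Y)$.

Take $N=mt$. Then $\mathsf C(N+m,N)$ is surjective, with kernel $V=H^0(\mathcal L(N+m,-N))$. The monomial bases induce volume elements, up to sign, on $V$, $V_X$ and $V_Y$.

The maps $V\to V_X$ and $V\to V_Y$ in the two long exact sequences are $\pm\rho_X$ and $\pm\rho_Y$ for $\eta=\zeta^t$. In each sequence the middle matrix is block triangular. Multiplicativity of determinants therefore gives, in these volumes,
$$\det\rho_X=\pm\det\mathsf C(N,N)=\pm u_t,$$
$$\det\rho_Y=\pm\det\mathsf C(N+m,N+m)=\pm u_{t+1}.$$

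*Step 3: dependence of the volumes on $N$.* Deleting the lowest power of $w$ in each summand maps $\mathsf X_{N+1}$ onto $\mathsf X_N$ and induces the identity on $V_X$. The kernel complex is the matrix of $K$ on $X\cap\{w=\infty\}$. This matrix is invertible and independent of $N$.

Likewise $\mathsf Y_N\subset\mathsf Y_{N+1}$ induces the identity on $V_Y$, and the quotient is the fixed invertible matrix of $K$ on $Y\cap\{z=\infty\}$. So the volumes on $V_X$ and $V_Y$ are, up to sign, geometric progressions in $N$.

In fixed bases of $V_X$ and $V_Y$ we obtain
$$u_{t+1}/u_t=\pm c_0c_1^{\,t}\det\Phi(\zeta^t),$$
with nonzero constants $c_0,c_1$. Take $f=c_1f_0$. ∎

By (T4), $f(\zeta^t)=\alpha\delta^t$ for some constants $\alpha,\delta$. The cases $t=0,1$ show that $\alpha,\delta\in F^*$. Thus
$$u_t=\pm u_0(u_1/u_0)^t\alpha^{\binom t2}\delta^{\binom t3}.$$
The number $Z_n$ is a sum of $2^{n(n+1)/2}$ monomials of degree $n(n+1)$ in the weights, so its logarithmic height is $O(n^2)$. Hence $\delta$ has height zero. As it is real, $\delta=\pm1$. Taking absolute values gives type (b).

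### 4.3 The torsion statements

If $\xi$ has finite order, then $G$ is a point and type (c) is impossible.

Suppose that $D=\emptyset$, and work over $\mathbb C$. For a coherent sheaf $\mathcal N$ on $C$, put
$$\lambda(\mathcal N)=\det R\pi_*(\mathcal N\otimes\mathcal P)^{-1}|_G.$$
This is multiplicative in exact sequences, and $\lambda(\mathcal L)$ is trivial.

Let $\nu_i:\widetilde C_i\to C$ be the normalizations of the reduced components. Choose line bundles $\mathcal M_i$ on them with $\chi=0$. In the Grothendieck group of $C$, the class of $\mathcal L$ is $\sum m_i[\nu_{i*}\mathcal M_i]$ plus an integer combination of points, with all $m_i\ge1$.

For a point $x$, the bundle $\lambda(\mathcal O_x)=\mathcal P^{-1}|_{x\times G}$ is translation invariant. The bundle $\lambda(\nu_{i*}\mathcal M_i)$ is the pullback of an ample theta bundle $H_i$ under $G\to\operatorname{Jac}(\widetilde C_i)$. This homomorphism factors through a map $\varphi_i$ on $G_{\rm ab}$.

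So $H=\bigotimes\varphi_i^*H_i^{m_i}$ becomes translation invariant on $G$. By (T4), the morphism $b\mapsto t_b^*H\otimes H^{-1}$ from $G_{\rm ab}$ to its dual has countable image. It is therefore trivial, and $H$ is numerically trivial. Since the $H_i$ are ample, every $\varphi_i$ is constant. Hence $\nu_i^*\xi^m$ is trivial for all $i$. This proves Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 4.** *If $A$ is positive or a dungeon matrix, then $C$ is integral, and each $\mathcal L_n$ is the direct image of a line bundle on the normalization $\widetilde C$.*

*Proof.* In a term of $\det K(z,w)$ of degree $(p,q)$, there are $kp$ edges of type $c$ or $d$, and $kq$ edges of type $b$ or $d$. The four corner coefficients of $P$ are thus $\pm\prod a_{ij}$, $\pm\prod b_{ij}$, $\pm\prod c_{ij}$ and $\pm\prod d_{ij}$.

For positive $A$, the curve therefore misses the four corners of $\mathbb P^1\times\mathbb P^1$. For a dungeon matrix, the coefficients listed in (7) below show that it misses $(0,\infty)$ and $(\infty,0)$, and is smooth at the other two corners. In both cases no boundary line is a component, so $C$ is integral by (T5).

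Consider a boundary point $(0,w_0)\in C$ with $w_0\ne0,\infty$. Parametrize each branch at this point by
$$z=s^j,\qquad w=w_0\exp\varphi(s),$$
where $\varphi$ vanishes to order $e\geq1$. On every small circle $|s|=\text{const}$, the function $\operatorname{Re}\varphi$ has at least $2e$ zeros. So the torus $|z|=\varepsilon$, $|w|=|w_0|$ contains at least $2\sum e$ points of $C$, the sum being over the branches.

By (T5), $\sum e=1$, and the point is smooth. The other three boundary lines are treated in the same way.

Thus all singular points of $C$ are nodes at which $K$ has corank two. The sheaf $\mathcal L_n$ has a resolution of length one with reduced determinant, so it is torsion-free of rank one on $C$. At a node, such a module is isomorphic to the local ring or to its normalization. Corank two excludes the first possibility. ∎

Let $\widehat h$ be the Néron–Tate quadratic form of the theta polarization on $\operatorname{Jac}(\widetilde C)$. It is nonnegative and vanishes exactly at torsion points.

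**Proposition 5.** *Let $A$ be positive or a dungeon matrix, and put $\kappa=\widehat h(\xi)/k^2$. For all sufficiently large $S$,*
$$\ell_S(Z_n)=(\kappa+o(1))n^2.$$
*If $\kappa=0$, then all $Z_n$ are $S$-units for some $S$.*

*Proof.* The matching that uses only edges of types $b$ and $c$ shows that $Z_n>0$. Apply Lemma 2 to $C'=\widetilde C$ for each $0\le r<k$. By Lemma 4, $\mathcal M$ is a line bundle with $\chi=0$. So $\Theta$ is a translate of the classical theta divisor, and it is empty in genus zero.

At the finite places outside $S_0$, use the local heights $\lambda_v$ defined by the model. For $S\supset S_0$, Lemma 2 gives
$$\ell_S(Z_{r+kN})=h_\Theta(\xi^N)-\sum_{v\mid\infty\ \text{or}\ v\mid S}\lambda_v(\xi^N)+O(1).$$
The first term is $\widehat h(\xi)N^2+O(N)$. The finitely many $\lambda_v$ in the sum are bounded below, and by (T1) each $\lambda_v(\xi^N)$ is $o(N^2)$. This proves the asymptotic formula.

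If $\kappa=0$, there are only finitely many sections $\xi^N$. By Lemma 2 there are then only finitely many ideals $Z_nR$. ∎

The next statement also allows zero weights.

**Proposition 6.** *Suppose that all the iterates $\mathbf d^sA$ are defined. All translates of $A$ by whole cells have product formulas if and only if the ratios $ad/\Delta$, over all cells of all iterates, form a finite set.*

*Proof.* Let $Z_n^{ij}$ be the partition function of the translate by $(i,j)$, and let $\Delta_{ij}^{(s)}$ be the cell factors of $\mathbf d^sA$. By (1),
$$Z_n^{ij}=\prod_{s=0}^{n-1}\ \prod_{0\le p,q<n-s}\Delta^{(s)}_{i+p,j+q}.\tag{4}$$

Suppose the translates have product formulas. Choose $S$ so that all $Z_n^{ij}$ and all nonzero entries of $A$ are $S$-units. The only factor in (4) with $s=n-1$ is $\Delta_{ij}^{(n-1)}$. By induction, all cell factors are $S$-units, and hence so are all nonzero entries of all iterates. Now apply (T2) to $ad/\Delta+bc/\Delta=1$.

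Conversely, choose $S$ so that the nonzero ratios and the nonzero entries of $A$ are $S$-units. In any cell, $\Delta$ equals either $bc$, or $ad$ divided by a nonzero ratio. By induction on $s$, all cell factors are $S$-units. Now apply (4) and Theorem A. ∎

*Proof of Theorem B.* Proposition 5 gives the asymptotic formula and the implications $2\Rightarrow3\Rightarrow4\Leftrightarrow5$.

The operation on blocks in the definition of $\mathbf d$ is an involution. It turns a gauge factor at a vertex into the inverse factor. Hence $\mathbf d$ induces a bijection on gauge classes. The ratio $ad/\Delta$ is gauge invariant, so Proposition 6 gives $1\Rightarrow2$.

Assume 5. All translates of $A$ have the same polynomial $P$. By Proposition 5 and Theorem A, they all have product formulas. By Proposition 6, the face weights of the cells of the iterates take finitely many values.

The remaining faces of $\mathbf d^{s+1}A$ are the transformed cells of $\mathbf d^sA$, so their face weights also take finitely many values. The orbit of the gauge class of $A$ is therefore finite. Since $\mathbf d$ acts bijectively, the orbit is periodic. This is statement 1. ∎

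## 6. Proof of Theorem C

Order the vertices as $00,01,10,11$. Then
$$K(z,w)=\begin{pmatrix}a_{00}&b_{00}&c_{10}z&-d_{10}z\\ b_{01}w&a_{01}&-d_{11}zw&c_{11}z\\ c_{00}&-d_{00}&a_{10}&b_{10}\\ -d_{01}w&c_{01}&b_{11}w&a_{11}\end{pmatrix}.$$
Put $f_N=u_{N+1}u_{N-1}/u_N^2$ and
$$\mathcal B(f,g)=f^2g^2-\tfrac18e_2fg+\psi^2(f+g)+\beta.$$
We prove the identities of rational functions
$$\mathcal B(f_{N-1},f_N)=0,\qquad f_{N-1}f_N^2f_{N+1}=\psi^2f_N+\beta\qquad(N\ge2).\tag{5}$$
The second is equivalent to (2). It suffices to treat generic complex weights.

**Step 1: reduction to a $2\times2$ matrix.** The bundles $\mathcal E_{2N+r}$ and $\mathcal F_{2N+r}$ share the summand $\mathcal O(N+r-1,-N-r-1)^2$. The corresponding block of $K$ is constant. It lies in rows $3,4$ and columns $2,4$ if $r=0$, and in rows $1,3$ and columns $1,2$ if $r=1$.

Let $\pm\delta$ be the determinant of this block. Its Schur complement is a $2\times2$ matrix of forms of bidegree $(1,1)$, which we view as a map
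$$T:\mathcal O(N-1,-N-2)^2\to\mathcal O(N,-N-1)^2.$$
Let $\operatorname{Det}_N(T)$ be its determinant on $H^1$. Unipotent row and column operations and Lemma 1 give
$$u_N=\delta^{(N+r)^2}\operatorname{Det}_N(T),\qquad P=\delta\det T.$$
To fix the signs, take all $a_{ij}=d_{ij}=1$ and $b_{ij}=c_{ij}=0$. There $u_N=1$, $T=(1-zw)I$ and $P=(1-zw)^2$. We normalize $\delta$ and $\operatorname{Det}_N$ to equal 1 at this point.

The factor $\delta$ multiplies $f_N,\psi,e_2,\beta$ by $\delta^2,\delta^3,\delta^4,\delta^8$ respectively. So it suffices to prove (5) for $u_N=\operatorname{Det}_N(T)$ and $P=\det T$.

**Step 2: a normal form.** The group $SL_2^4$ acts on the rows of $T$, on its columns, and on the two copies of $\mathbb P^1$. It preserves $\operatorname{Det}_N$, because $SL_2$ has no nontrivial characters. It preserves $\psi$ and $Q$, because $\Omega$ is the matrix of the discriminant of a binary quadratic form.

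By the normal form for generic $2\times2\times2\times2$ tensors [V], the orbits of the matrices
$$T=\begin{pmatrix}a_1-a_2zw&b_1w+b_2z\\ b_1z+b_2w&a_2-a_1zw\end{pmatrix}$$
are dense. (This is the family $G_{abcd}$ of [V], with $z,w$ multiplied by $\sqrt{-1}$.) We may therefore assume this form, with positive real parameters.

Set
$$\Delta_i=a_i^2+b_i^2,\quad h=\Delta_1+\Delta_2,\quad\lambda=a_1a_2,\quad\mu=b_1b_2,\quad\sigma=\lambda^2+\mu^2.$$
Then $P=\lambda(1+z^2w^2)-\mu(z^2+w^2)-hzw$, and
$$Q(x)=(x+h^2)\big(x+4(\lambda+\mu)^2\big)\big(x+4(\lambda-\mu)^2\big),\qquad\psi=-h(\lambda^2-\mu^2).$$

**Step 3: shuffling.** Sort the monomial basis vectors by the parity of the component index plus the two exponents. The matrix of $T$ on $H^1$ then splits into two Kasteleyn matrices of $AD_N$. Their cells are
$$\begin{pmatrix}a_1&b_1\\b_1&a_1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}a_2&b_2\\b_2&a_2\end{pmatrix},$$
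arranged in the two possible chessboard patterns. So $\operatorname{Det}_N(T)$ is the product of the two partition functions.

Put
$$f(T)=\Delta_1\Delta_2,\qquad g(T)=(a_1^2+b_2^2)(a_2^2+b_1^2),\qquad\theta=\sqrt{\Delta_2/\Delta_1}.$$
Apply (1) to both diamonds, and multiply the new weights by $\sqrt{f(T)}$. This gives
$$\operatorname{Det}_N(T)=f(T)^N\operatorname{Det}_{N-1}(\widetilde T),\tag{6}$$
where $\widetilde T$ is obtained by the substitution
$$(a_1,a_2,b_1,b_2)\mapsto(\theta a_1,\ a_2/\theta,\ b_2/\theta,\ \theta b_1).$$
The substitution preserves $\lambda,\mu,h$, and $g(\widetilde T)=f(T)$. By (6), $f_N$ is the value of $f$ at the $N$-th iterate of $T$.

Let $H=a_1^2+a_2^2-b_1^2-b_2^2$. Direct expansion gives
$$f+g=2\sigma+\tfrac14(h^2-H^2),$$
$$(f-\sigma)(g-\sigma)=\tfrac14\mu^2(h+H)^2+\tfrac14\lambda^2(h-H)^2-4\lambda^2\mu^2.$$
Since $e_1=h^2+8\sigma$ and $e_2=8\sigma h^2+16(\lambda^2-\mu^2)^2$, these identities become
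$$4(f+g)=e_1-H^2,\qquad16fg=e_2+8\psi H.$$
Eliminating $H$ gives $\mathcal B(f,g)=0$.

Apply this to $\widetilde T$ as well. Both $g(T)$ and $f(\widetilde T)$ are then roots of the quadratic $\mathcal B(f(T),\cdot)$. They are distinct rational functions: at $(a_1,a_2,b_1,b_2)=(1,1,1,0)$ they equal $2$ and $5/4$. Their product is therefore $(\psi^2f+\beta)/f^2$. This proves (5) and part 1.

**Step 4: the classification.** Let $A$ be positive or a dungeon matrix.

We first note that if $C$ is smooth, then $Q$ has distinct roots. Indeed, the discriminant of $P$ in $w$ is the binary quartic $v^{\mathsf T}\mathbf p\Omega\mathbf p^{\mathsf T}v$, where $v=(1,z,z^2)^{\mathsf T}$. For smooth $C$ it has four distinct zeros. The conics with matrices $\mathbf p\Omega\mathbf p^{\mathsf T}$ and $\Omega^{-1}$ then meet in four distinct points. Their pencil has three distinct singular members, and these give the roots of $Q$.

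So if $Q$ has a multiple root, $C$ is a singular integral curve of arithmetic genus one. Then $\widetilde C$ is rational and $\kappa=0$. Proposition 5 and Theorem A give a product formula.

Suppose instead that $y^2=Q(x)$ is an elliptic curve. We use the usual correspondence between Somos recurrences and elliptic curves [Ho]. If $x(X)=-4f\ne0$, the addition law shows that the two roots of $\mathcal B(f,\cdot)$ are $-x(X\pm\Pi)/4$.

Choose $X_1$ with $x(X_1)=-4f_1$, with its sign chosen so that $x(X_1+\Pi)=-4f_2$. By (5) and induction,
$$x\big(X_1+(N-1)\Pi\big)=-4f_N\qquad(N\geq1).$$
If $\Pi$ has finite order $m$, then $f_N$ has period $m$, and
$$u_{N+m}u_{N-m}=(f_1\cdots f_m)^m\,u_N^2\qquad(N\ge m).$$
This gives a product formula.

If $\Pi$ has infinite order, Siegel's theorem shows that the $f_N$ are not all $S$-integers, for any $S$. So the $u_N$ are not all $S$-units. By Proposition 5, $\kappa>0$ and $\ell_S(u_N)\sim4\kappa N^2$. ∎

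## 7. Aztec dungeons with all tile weights

The $G_2$ lattice has eighteen translation classes of tiles. Give them arbitrary positive weights. The reduction in [C, Lemma 3.4] performs urban renewal at $n^2$ translates of one four-cycle and removes forced edges. After the four edges leaving that cycle are gauged to 1, it applies to any such weights.

The tiling generating function of the dungeon of order $n$ is therefore a monomial in the tile weights times $\Delta^{n^2}Z_{2n-2}(A)$. Here $\Delta$ is the cell factor of the four-cycle and $A$ is a dungeon matrix. So Theorem C applies to all these weightings.

Expanding $\det K$ gives $p_{00}=p_{22}=0$ and
$$\begin{aligned}
p_{20}&=c_{00}c_{01}c_{10}c_{11},&p_{10}&=-a_{00}a_{10}c_{01}c_{11},&p_{21}&=-c_{00}c_{01}d_{10}d_{11},\\
p_{02}&=b_{00}b_{01}b_{10}b_{11},&p_{01}&=-a_{00}a_{01}b_{10}b_{11},&p_{12}&=-b_{00}b_{10}d_{01}d_{11},
\end{aligned}\tag{7}$$
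$$-p_{11}=\Delta_{01}\Delta_{10}+a_{00}b_{10}c_{01}d_{11}+a_{01}b_{11}c_{00}d_{10}+a_{10}b_{00}c_{11}d_{01}+b_{00}b_{11}c_{00}c_{11}.$$
Put $U=p_{02}p_{20}-p_{01}p_{21}$ and $V=p_{02}p_{20}-p_{10}p_{12}$. Then
$$\psi=p_{01}p_{12}p_{20}+p_{02}p_{10}p_{21}-p_{02}p_{11}p_{20}>0,$$
$$Q(x)=x(x+4U)(x+4V)+(p_{11}x-4\psi)^2,$$
$$\beta=U^2V^2-UVp_{11}\psi-(U+V)\psi^2.$$

**Ciucu's formulas.** On the whole hypersurface $\beta=0$, (5) gives $f_{N-1}f_Nf_{N+1}=\psi^2$. Hence
$$u_{N+3}u_{N-3}=\psi^6u_N^2.$$
This hypersurface contains the codimension-two locus $U=V=0$. It is smooth along that locus, since there $d\beta=-\psi^2\,d(U+V)\neq0$.

The matrices of [C, Theorems 3.1 and 3.8] both satisfy $U=V=0$. In Ciucu's variables, their values of $\psi$ are respectively
$$\frac{x^2y^4\big((x^2+y^2)^3+2x(x^2+y^2)+1\big)}{(x^2+y^2)^3}$$
and
$$2abcdefgh\,(abgh+acfg+bdeh+2cdef).$$
The irreducible polynomials in his two theorems thus come from the single determinant $\det\mathbf p$. For the unweighted dungeon,
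$$\det(2\mathbf p)=\det\begin{pmatrix}0&-1&1\\-1&-11&-1\\1&-1&0\end{pmatrix}=13.$$

**A dungeon with no product formula.** Give weight 2 to one orientation of the obtuse triangular tile, chosen on the renewed four-cycle. Give weight 1 to all other tiles. Then
$$A=\begin{pmatrix}1/3&1&1&2/3\\1&0&1&1\\1&1&0&1\\1/3&1&1&1/3\end{pmatrix},$$
$$3P=z^2+2w^2-z-w-z^2w-zw^2-16zw.$$
For $3P$ we have $\psi=35$, $U=V=1$ and $\beta=-1889$. The numbers $3^{(N+1)^2}Z_{2N}=3,\,38,\,29549,\dots$ therefore satisfy (2) with coefficients $1225$ and $-1889$.

Scaling $P$ does not change the curve or its point up to isomorphism. They are
$$y^2=x^3+264x^2+4496x+19600,\qquad\Pi=(0,140).$$
The cubic takes the values $40,-209,16$ at $x=-10,-9,-8$, so its roots are distinct. The coordinate $x(2\Pi)=(562/35)^2-264$ is not an integer, so $\Pi$ has infinite order by the Nagell–Lutz theorem.

By Theorem C, the largest prime factor of the weighted tiling count of these dungeons tends to infinity. This proves the failure of product formulas that was observed experimentally in [C, Remark 3.7].

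## References

- [BB] T. Berggren, A. Borodin, *Geometry of the doubly periodic Aztec dimer model*, arXiv:2306.07482.
- [BCH] J. Bell, S. Chen, E. Hossain, *Rational dynamical systems, S-units, and D-finite power series*, Algebra Number Theory 15 (2021).
- [BD] A. Borodin, M. Duits, *Biased 2×2 periodic Aztec diamond and an elliptic curve*, arXiv:2203.11885.
- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [BT] C. Boutillier, B. de Tilière, *Fock's dimer model on the Aztec diamond*, arXiv:2405.20284.
- [C] M. Ciucu, *Perfect matchings and perfect powers*, J. Algebraic Combin. 17 (2003), 335–375; arXiv:math/0501521.
- [CL] M. Ciucu, T. Lai, *Proof of Blum's conjecture on hexagonal dungeons*, arXiv:1402.7257.
- [CS] S. D. Cutkosky, V. Srinivas, *On a problem of Zariski on dimensions of linear systems*, Ann. of Math. 137 (1993).
- [Fa] G. Faltings, *Diophantine approximation on abelian varieties*, Ann. of Math. 133 (1991).
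- [FI] R. Fossum, B. Iversen, *On Picard groups of algebraic fibre spaces*, J. Pure Appl. Algebra 3 (1973).
- [Fo] V. Fock, *Inverse spectral problem for GK integrable system*, arXiv:1503.00289.
- [GK] A. Goncharov, R. Kenyon, *Dimers and cluster integrable systems*, Ann. Sci. Éc. Norm. Supér. 46 (2013).
- [Ho] A. Hone, *Elliptic curves and quadratic recurrence sequences*, Bull. London Math. Soc. 37 (2005).
- [HS] M. Hindry, J. Silverman, *Diophantine Geometry: An Introduction*, Springer, 2000.
- [KLRR] R. Kenyon, W. Y. Lam, S. Ramassamy, M. Russkikh, *Dimers and circle patterns*, Ann. Sci. Éc. Norm. Supér. 55 (2022).
- [KO] R. Kenyon, A. Okounkov, *Planar dimers and Harnack curves*, Duke Math. J. 131 (2006).
- [KOS] R. Kenyon, A. Okounkov, S. Sheffield, *Dimers and amoebae*, Ann. of Math. 163 (2006).
- [KRR] J.-F. de Kemmeter, N. Robert, P. Ruelle, *On λ-determinants and tiling problems*, arXiv:2308.01365.
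- [L1] T. Lai, *New aspects of regions whose tilings are enumerated by perfect powers*, Electron. J. Combin. 20(4) (2013), P31.
- [L2] T. Lai, *Perfect matchings of trimmed Aztec rectangles*, Electron. J. Combin. 24(4) (2017), P4.19.
- [La] M. Laurent, *Équations diophantiennes exponentielles*, Invent. Math. 78 (1984).
- [LM] T. Lai, G. Musiker, *Dungeons and dragons: combinatorics for the dP₃ quiver*, arXiv:1805.09280.
- [M] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).
- [P] J. Propp, *Generalized domino-shuffling*, Theoret. Comput. Sci. 303 (2003).
- [R] M. Rosenlicht, *Toroidal algebraic groups*, Proc. Amer. Math. Soc. 12 (1961).
- [V] F. Verstraete, J. Dehaene, B. De Moor, H. Verschelde, *Four qubits can be entangled in nine different ways*, Phys. Rev. A 65 (2002), 052112.
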